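\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\ep{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\dd{\mathrm{d}}
\newcommand\Pe{\mathrm{Pe}}
\newcommand\cA{\mathcal{A}}
\newcommand\av[1]{\langle #1\rangle}

\title{\bf Asymmetric dispersion in laminar pipe flows:\\ the sign of the skewness for convex cross-sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\textbf{AMS subject classifications (2020).} Primary: 76R50, 35B25, 35J25; Secondary: 35K57, 52A10.}
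\footnotetext{\textbf{Keywords.} Taylor dispersion, skewness, thin convex domain, principal eigenvalue, singular limit, front speed.}}

\begin{abstract}
We study a solute carried by Poiseuille flow in a straight pipe. Computations and experiments on rectangular and elliptical pipes have led to the rule that the long-time skewness of the solute is negative in thin pipes and positive in thick ones. So far this rule has been checked only on particular shapes.

We prove it for all convex cross-sections: the skewness is negative whenever the ratio of inradius to circumradius is below an absolute constant, and positive whenever this ratio is close enough to $1$. No symmetry or smoothness is assumed, and the bound in the thin case has the optimal order for rectangles. We also show that the rule fails without convexity, even for slightly bowed rectangles. As a consequence, in every thin convex pipe, KPP fronts with a slow reaction move faster upstream than downstream relative to the mean flow, at all P\'eclet numbers.
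\end{abstract}

\section{Introduction}

This article concerns the advection-diffusion problem
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\partial_t \mathcal C+\Pe\,\big(u(x,y)-\av{u}\big)\,\partial_{x_3}\mathcal C=\Delta \mathcal C, && t>0,\ (x,y,x_3)\in\Omega\times\R,\\
&\partial_n \mathcal C=0, && t>0,\ (x,y,x_3)\in\partial\Omega\times\R .
\end{aligned}\right.
\end{equation}
The unknown $\mathcal C$ is the concentration of a solute in a pipe with cross-section $\Omega\subset\R^2$, observed in the frame of the mean flow. The constant $\Pe>0$ is the P\'eclet number, $\av{\cdot}$ is the average over $\Omega$, and $u$ is the Poiseuille profile:
\begin{equation}\label{eq:flow}
-\Delta u=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}

Since Taylor \cite{Taylor} and Aris \cite{Aris} it has been known that the solute approaches a Gaussian profile along the pipe. The first correction is the skewness, which decays only like $t^{-1/2}$ \cite{Chatwin,Barton}. Its sign decides how the solute reaches a point downstream. Negative skewness corresponds to a sharp front followed by a long tail, and positive skewness to a gradual rise followed by an abrupt end.

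This sign depends on the shape of $\Omega$. It is positive for the disc and negative between parallel plates. Aminian, Bernardi, Camassa, Harris and McLaughlin \cite{ABCHM}, continuing \cite{ABCM}, examined rectangles and ellipses by asymptotics, simulation and experiment. They arrived at the rule that \emph{thin pipes have negative long-time skewness and thick pipes have positive long-time skewness}, with a change of sign at an aspect ratio near $0.49$ in both families. Aminian, Camassa and McLaughlin \cite{ACM} then treated regular polygons and some deformed ellipses, and found a negative sign for the equilateral triangle. These works rest on explicit formulas or numerical computations for given shapes. To our knowledge, it has remained open whether the rule holds in any general class of cross-sections.

The main obstacle is that thin pipes are not close to parallel plates. Their effective diffusivity depends on the side walls even in the limit of zero thickness \cite{DDG,CS}, and it is very sensitive to variations of the depth \cite{ABS,LLMH}. Moreover the skewness is a cubic quantity with no evident sign. For nearly rectangular sections, the depth variations and the boundary layers at the side walls can contribute at the same order, and the leading term can vanish.

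Here we prove the rule for all convex cross-sections, and we show that convexity cannot be dropped. The proof starts from the fact that the square of the depth of a convex section is a concave function of the \emph{area} swept from one side. An integral identity turns this concavity into a sign for the limit of zero thickness. The same identity shows that the side walls, which act as point deficits of velocity, contribute with the same sign.

The plan of the article is the following. Section~\ref{s:results} recalls the dispersion coefficients and states the results. Section~\ref{s:1d} treats the limit of zero thickness (Theorem~\ref{thm:limit}). Section~\ref{s:estimates} contains estimates that are uniform over thin convex domains, and Section~\ref{s:rule} proves the rule (Theorem~\ref{thm:main}). The non-convex example (Theorem~\ref{thm:bowed}) and the application to fronts (Corollary~\ref{cor:speeds}) are in Section~\ref{s:last}.

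\section{Main results}\label{s:results}

A \emph{cross-section} is a bounded connected open set $\Omega\subset\R^2$ with Lipschitz boundary. We write $\tilde u=u-\av u$.

\subsection{Principal eigenvalue and dispersion coefficients}

\begin{defn}[Dispersion coefficients]
Let $\phi\in H^1(\Omega)$ be the weak solution of
\begin{equation}\label{eq:cell}
-\Delta\phi=\tilde u\ \text{ in }\Omega,\qquad \partial_n\phi=0\ \text{ on }\partial\Omega,\qquad \av\phi=0 .
\end{equation}
The \emph{Taylor coefficient}, the \emph{skewness coefficient} and the \emph{flow rate} of $\Omega$ are
\[
K=\av{|\nabla\phi|^2}>0,\qquad S=\av{\tilde u\,\phi^2},\qquad T=\int_\Omega u .
\]
\end{defn}

We recall the classical meaning of $K$ and $S$; see \cite{Aris,Barton,ACM}. Let $k(\beta)$ be the largest eigenvalue of $\Delta+\beta\tilde u$ in $\Omega$ with Neumann conditions. It is a convex and analytic function of $\beta\in\R$, and the eigenfunction has the expansion $1+\beta\phi+O(\beta^2)$. It follows that
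\begin{equation}\label{eq:k}
k(\beta)=K\beta^2+S\beta^3+O(\beta^4)\qquad(\beta\to0).
\end{equation}
Suppose that $\mathcal C(0,\cdot)$ is a compactly supported probability density. The function $\int e^{\lambda x_3}\mathcal C\,\dd x_3$ evolves in $\Omega$ under the operator $\Delta+\lambda^2+\lambda\Pe\,\tilde u$. Hence the cumulant generating function of $x_3$ equals $t(\lambda^2+k(\Pe\,\lambda))+O(1)$ for small complex $\lambda$. As $t\to\infty$, the variance and the third central moment of $x_3$ are therefore
\[
2(1+\Pe^2K)\,t+O(1)\qquad\text{and}\qquad 6\,\Pe^3S\,t+O(1).
\]
So if $S\ne0$, the long-time skewness has the sign of $S$, whatever the P\'eclet number and the initial distribution.

\subsection{The sign of the skewness}

\begin{defn}[Aspect ratio]
The aspect ratio $\cA(\Omega)\in(0,1]$ is the inradius of $\Omega$ divided by its circumradius.
\end{defn}

Our main theorem is the following.

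\begin{thm}[The aspect ratio rule]\label{thm:main}
There are absolute constants $0<\cA_*<\cA^*<1$ and $c>0$ such that, for every convex cross-section $\Omega$:
\begin{enumerate}
\item if $\cA(\Omega)\le\cA_*$, then $S\le -c\,TK<0$;
\item if $\cA(\Omega)\ge\cA^*$, then $S>0$.
\end{enumerate}
\end{thm}

\begin{rem}
The ratio $S/(TK)$ is invariant under dilations. It stays bounded for thin rectangles (Remark~\ref{rem:rect}), so the order of the bound in assertion 1 is optimal. The constants come from a compactness argument and are not explicit. A gap between $\cA_*$ and $\cA^*$ is to be expected: according to the computations in \cite{ABCHM,ACM}, the equilateral triangle ($\cA=1/2$) has $S<0$, while the rectangle with side ratio $0.55$ ($\cA\approx0.48$) has $S>0$.
\end{rem}

Assertion 2 is a perturbation of the case of the disc, and nearly all the work goes into assertion 1. Its first ingredient concerns the lubrication limit, in which the velocity averaged over the depth is proportional to the square of the depth (see \cite{ABS}). Let $h>0$ be a depth profile on $(0,1)$, and write $\av{f}_h=\int_0^1 fh/\int_0^1 h$. Define $\gamma_0$ and $S_0[h]$ by
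\begin{equation}\label{eq:S0}
h\gamma_0'(x)=-\int_0^x h\,\big(h^2-\av{h^2}_h\big),\qquad \av{\gamma_0}_h=0,\qquad
S_0[h]=\big\langle(h^2-\av{h^2}_h)\gamma_0^2\big\rangle_h .
\end{equation}

\begin{thm}[The shallow limit]\label{thm:limit}
If $h$ is positive, concave and not constant on $(0,1)$, then $S_0[h]<0$.
\end{thm}

This theorem says nothing when the depth tends to a constant. That case requires a finer version of the inequality (Proposition~\ref{prop:1d}) and an analysis of the side walls. It is also the case in which a small loss of convexity reverses the sign.

\begin{thm}[Failure without convexity]\label{thm:bowed}
For every sufficiently small $\kappa>0$ there is $\ep_\kappa>0$ such that the bowed rectangle
\[
\Omega=\Big\{0<x<1,\ |y|<\frac\ep2\big(1-\kappa x(1-x)\big)\Big\}
\]
has $S>0$ for all $0<\ep<\ep_\kappa$.
\end{thm}

\subsection{Upstream and downstream front speeds}

Now add a KPP reaction term $f(\mathcal C)$ to the right-hand side of \eqref{eq:main}, and set
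\begin{equation}\label{eq:speeds}
c^*_\pm=\min_{\lambda>0}\frac{f'(0)+\lambda^2+k(\pm\Pe\,\lambda)}{\lambda}.
\end{equation}
For smooth $\Omega$, these are the minimal speeds of the traveling fronts moving downstream ($+$) and upstream ($-$), relative to the mean flow \cite{BN}. The dependence of the speed on the direction of the flow has been studied for flames in plane channels by formal asymptotics; see for instance \cite{RD}.

\begin{cor}[Asymmetric speeds]\label{cor:speeds}
Let $\Omega$ be convex. If $\cA(\Omega)\le\cA_*$, there is $r_0=r_0(\Omega)>0$ such that $c^*_+<c^*_-$ for all $0<f'(0)<r_0$ and all $\Pe>0$. If $\cA(\Omega)\ge\cA^*$, the same holds with $c^*_+>c^*_-$.
\end{cor}

\section{The shallow limit: Proof of Theorem \ref{thm:limit}}\label{s:1d}

\subsection{An identity for the skewness}

Let $V\ge0$ be continuous and concave on $[0,1]$, with $\int_0^1V=1$. Then $\min(s,1-s)\le V(s)\le2$ and $V'\in L^1$. Put
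\[
m(s)=s(1-s),\qquad \mu=-V''\ge0\quad\text{(a measure on $(0,1)$)}.
\]
Integration by parts gives $\int m\,\dd\mu=2-V(0)-V(1)\le2$. For $P\in L^\infty(0,1)$ with mean $\bar P$, we define
\begin{gather*}
Q_P(s)=-\int_0^s(P-\bar P),\qquad g_P'=\frac{Q_P}{V},\qquad \int_0^1g_P=0,\qquad G_P(s)=\int_0^sg_P,\\
\Sigma[P]=\int_0^1(P-\bar P)\,g_P^2,\qquad E[P]=\int_0^1G_P\,V'\,(g_P')^2 .
\end{gather*}
Note that $g_P'$ is bounded and that $Q_P$ and $G_P$ are $O(m)$.

\begin{lem}[The basic identity]\label{lem:identity}
For every $P\in L^\infty(0,1)$,
\begin{equation}\label{eq:identity}
\frac52\,\Sigma[P]=-\int G_P^2\,\dd\mu+E[P]+\int_0^1(P-V)\,(G_P^2)'' .
\end{equation}
\end{lem}

\begin{proof}
We omit the index $P$. An integration by parts gives $\Sigma=2\int gQg'$. The function $GQ^2/V$ vanishes at both ends, and its derivative is $gQg'-2(P-\bar P)Gg'-GV'g'^2$. Hence $2\int(P-\bar P)Gg'=\Sigma/2-E$. Since $(G^2)''=2g^2+2Gg'$ has mean zero,
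\[
\int_0^1P\,(G^2)''=2\Sigma+\frac12\Sigma-E .
\]
Finally $\int V(G^2)''=-\int G^2\dd\mu$. There are no boundary terms, because $G=O(m)$ and $V'=O(1/m)$.
\end{proof}

The term $E$ has no sign in general. The next result shows that it is dominated by the first term in \eqref{eq:identity}, with something to spare.

\begin{prop}[The one-dimensional inequality]\label{prop:1d}
Let $\theta=1/100$. If $V$ is not constant, then
\begin{equation}\label{eq:1d}
E[V]<\int G_V^2\,\dd\mu-\theta\int_{\{g_V<0\}}G_V^2\,\dd\mu .
\end{equation}
In particular $\Sigma[V]<0$.
\end{prop}

\subsection{Proof of the one-dimensional inequality}\label{ss:1d}

In this subsection $V$ is not constant, and $Q,g,G$ stand for $Q_V,g_V,G_V$. We first determine their signs. Since $Q'=1-V$,
\begin{equation}\label{eq:Qm}
\frac{Q(s)}{m(s)}=\frac1{1-s}\int_s^1V-\frac1s\int_0^sV=\int_0^1\big[V(st+1-t)-V(st)\big]\dd t .
\end{equation}
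By concavity, $Q/m$ is nonincreasing. Also $Q$ cannot vanish on an interval, for then $V=1$ there, so $V\le1$ everywhere and $V\equiv1$. Hence there is $r\in[0,1]$ such that $Q>0$ on $(0,r)$ and $Q<0$ on $(r,1)$. Thus $g$ increases and then decreases. As its mean is zero, there is $z\in[0,1]$ such that $G<0$ on $(0,z)$ and $G>0$ on $(z,1)$.

Let $a$ be a maximum point of $V$. The reflection $s\mapsto1-s$ leaves \eqref{eq:1d} unchanged, so we may assume $a\le z$. Then $GV'\le0$ outside $[a,z]$. If $a=z$, this gives $E[V]<0$, and \eqref{eq:1d} follows.

From now on $a<z$. Then $r>0$, since $r=0$ would give $z=0$. Hence $V(0)\le1\le V(r)$, and so $a>0$. Near $0$ we have $G<0$, $V'>0$ and $g'>0$. Writing
\[
N=-G,\qquad b=-V'\quad\text{(right-continuous, nondecreasing, with }\dd b=\dd\mu),
\]
we therefore have
\begin{equation}\label{eq:EB}
E[V]<\int_a^zb\,N\,g'^2 .
\end{equation}
On $[a,1)$, concavity and $V(1)\ge0$ give $0\le b\le V/(1-s)$. We estimate the integral in \eqref{eq:EB} separately where $g$ increases and where it decreases.

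\begin{lem}[The increasing part]\label{lem:incr}
Let $r'=\min(r,z)$. There is $p\in[a,\max(a,r')]$ such that $g'^2\le2g$ for $p\le s<r'$, and
\begin{equation}\label{eq:incr}
\int_a^pbNg'^2+b(p-)N(p)^2\le(1-\theta)D,\qquad\text{where}\quad D=\int_{(0,p)}N^2\dd\mu .
\end{equation}
\end{lem}

\begin{proof}
Since $b(a-)\le0$, inequality \eqref{eq:incr} is trivial when $p=a$. So we may assume $a<r'$. On $[a,r]$ the function $V$ is nonincreasing and at least $1$, so $Q$ is convex and nonincreasing there.

\smallskip\noindent\emph{Step 1: choice of $p$.}
Let $s\in[a,r)$ and $v=V(s)$. By concavity $Q(s)\le s(1-v/2)$. Also $Q(s)=\int_s^r(V-1)\le(r-s)(v-1)$. Thus $g'/s+g'/(r-s)\le1/2$, that is,
\begin{equation}\label{eq:gprime}
g'(s)\le\frac{s(r-s)}{2r}\le\frac12\min(s,1-s).
\end{equation}
Therefore $Vg''=1-V+bg'\le V/2$, and $(g'^2-2g)'=2g'(g''-1)\le0$ on $[a,r)$. We choose $p\in[a,r']$ so that $g'^2>2g$ on $[a,p)$ and $g'^2\le2g$ on $[p,r')$. We may assume $p>a$. In Steps 2--4, $s\in[a,p)$ and $q=g'(s)$.

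\smallskip\noindent\emph{Step 2: a lower bound for $N$.}
The functions $Q(t)/m(t)$ and $(1-t)/V(t)$ are positive and nonincreasing on $(0,r)$. So is their product $g'(t)/t$. Hence $\int_0^stg'(t)\dd t\ge qs^2/3$. Using $g(s)<q^2/2$ and $q\le s/2$, we get
\begin{equation}\label{eq:Nlower}
N(s)=\int_0^stg'(t)\,\dd t-sg(s)\ge\frac{qs^2}{12}.
\end{equation}

\smallskip\noindent\emph{Step 3: an upper bound for $p$.}
Because $g$ has mean zero, $\int_0^stg'=g(s)+\int_s^1(1-t)g'$. Now $g'<0$ beyond $r$, the function $(1-t)/V(t)$ is nonincreasing, and $Q$ is convex on $[s,r]$ with $Q(r)=0$. Consequently
\[
\frac{qs^2}3\le\frac{q^2}2+\frac{1-s}{V(s)}\int_s^rQ\le\frac{q^2}2+\frac{q(1-s)(r-s)}2 .
\]
Put $\xi=s/r$ and $X=s^2/r$, so that $s=X/\xi$. Dividing by $qr$ and using \eqref{eq:gprime}, we find $X/3\le(1-\xi)\big(\xi/4+1/2-X/(2\xi)\big)$. This is equivalent to
\[
\frac52X\le\frac{15\xi(1-\xi)(2+\xi)}{4(3-\xi)}
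=1-\frac{3(5\xi-3)^2(5\xi+11)+5\xi+3}{100(3-\xi)} .
\]
The right-hand side is at most $1-\theta$, and it vanishes at $\xi=1$. Letting $s\uparrow p$, we obtain $p<r$ and
\begin{equation}\label{eq:pbound}
\frac{5p^2}{2r}\le1-\theta .
\end{equation}

\smallskip\noindent\emph{Step 4: an upper bound for $b$.}
Let $\ell$ be the tangent line of $V$ at $s$ with slope $-b(s)$. The function $\ell-V$ is nonnegative, it is nondecreasing on $[s,1]$, and
\begin{equation}\label{eq:tangent}
2\int_0^s(\ell-V)=\int_{(0,s]}t^2\,\dd\mu(t)=:A .
\end{equation}
Let $t\in(s,r)$. The mean of $\ell-V$ over $[0,t]$ is at most $A/(2t)+(\ell-V)(t)$, and its mean over $[t,1]$ is at least $(\ell-V)(t)$. So \eqref{eq:Qm} gives $0<Q(t)/m(t)\le-b(s)/2+A/(2t)$. Letting $t\uparrow r$ yields $rb(s)\le A$. Moreover $N$ is concave on $[0,r]$ and $N(0)=0$, so $N(t)\ge tN(s)/s$ for $t\le s$. Hence
\begin{equation}\label{eq:bN}
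b(s)N(s)^2\le\frac{s^2}{r}\,D .
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
By \eqref{eq:Nlower} and \eqref{eq:bN}, $bNg'^2\le12Dg'/r$ on $[a,p)$. There $g'\le Q\le Q(a)\le a/2$, so $\int_a^pg'\le a(p-a)/2\le p^2/8$. Also $b(p-)N(p)^2\le p^2D/r$ by \eqref{eq:bN}. The left-hand side of \eqref{eq:incr} is thus at most $5p^2D/(2r)$, and \eqref{eq:pbound} completes the proof.
\end{proof}

\begin{lem}[The decreasing part]\label{lem:decr}
Suppose that $t_0:=\max(a,r)<z$. Then $g\ge0$ on $[t_0,z)$, and
\[
\int_{t_0}^zbN(g'^2-2g)\le0 .
\]
\end{lem}

\begin{proof}
On $[t_0,1)$ put $R=-Q\ge0$ and $\alpha=R/(1-s)$. Since $R(s)=\int_s^1(1-V)$, the concavity of $V$ gives
\begin{equation}\label{eq:alpha}
\alpha\le1-\frac V2,\qquad bR\le\alpha V\le\frac12 .
\end{equation}
As $V$ is nonincreasing on $[t_0,1]$, the function $R$ is concave there. So $R(t)\ge\alpha(s)(1-t)$ for $t\ge s$. For $s\in[t_0,z)$ it follows that
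\[
0\le N(s)=\int_s^1g=(1-s)g(s)-\int_s^1(1-t)\frac{R}{V}\,\dd t\le(1-s)g(s)-\frac{\alpha(s)(1-s)^3}{3V(s)} .
\]
Hence, on $[t_0,z)$,
\begin{equation}\label{eq:3alpha}
g\ge0,\qquad R^2/V\le3\alpha g .
\end{equation}

Let $M=V(t_0)\ge1$, $\omega=1-V/M$ and $\chi=\frac12(1-V)_+^2$, so that $\omega\ge2\chi$. Consider
\[
\Psi=\omega N\Big(\frac{R^2}V-2Mg\Big)-\chi g^2R .
\]
Then $\Psi(t_0)=0$ and $\Psi(z-)\le0$. From $N'=-g$, $g'=-R/V$, $R'=V-1$ and $V'=-b$ we compute
\begin{align*}
\Psi'-bN(g'^2-2g)={}&2M\omega g^2-(\omega-2\chi)\,g\,\frac{R^2}V-(1-V)_+\,bR\,g^2\\
&+\chi(1-V)g^2+2\omega(M-1+V)\frac{NR}V .
\end{align*}
It suffices to show that the right-hand side is nonnegative. Its last two terms are nonnegative. By \eqref{eq:alpha} and \eqref{eq:3alpha}, the sum of the first three is at least $Jg^2$, where
\[
J=\omega(2M-3\alpha)+6\alpha\chi-(1-V)_+\alpha V .
\]
Where $V\ge1$, we have $\chi=0$ and $\alpha\le1/2$, so $J\ge0$. Where $V<1$, note that $(1-V/M)(2M-3\alpha)$ is increasing in $M\ge1$, its derivative being $2-3\alpha V/M^2>0$. Replacing $M$ by $1$, we get
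\[
J\ge(1-V)\big[2-3\alpha+3\alpha(1-V)-\alpha V\big]=(1-V)(2-4\alpha V)\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:1d}]
By the two lemmas, $g\ge0$ on $[p,z)$ and
\[
\int_p^zbNg'^2\le\int_p^z2bNg=-\int_p^zb\,(N^2)'=b(p-)N(p)^2+\int_{[p,z)}N^2\dd\mu .
\]
Together with \eqref{eq:EB} and \eqref{eq:incr}, this gives
\[
E[V]<(1-\theta)\int_{(0,p)}G^2\dd\mu+\int_{[p,z)}G^2\dd\mu ,
\]
which implies \eqref{eq:1d}. The last claim follows from Lemma~\ref{lem:identity} with $P=V$.
\end{proof}

\subsection{The area coordinate}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Extend $h$ continuously to $[0,1]$, and set
\begin{equation}\label{eq:area}
H=\int_0^1h,\qquad \Lambda=\av{h^2}_h,\qquad s(x)=\frac1H\int_0^xh,\qquad V(s(x))=\frac{h(x)^2}{\Lambda}.
\end{equation}
Then $\int_0^1V\,\dd s=1$, and $\dd V/\dd s=2Hh'(x)/\Lambda$ is nonincreasing. So $V$ is concave. From \eqref{eq:S0} we get $h\gamma_0'=H\Lambda Q_V(s)$, whence $\gamma_0=H^2g_V(s)$ and $S_0[h]=\Lambda H^4\,\Sigma[V]$. This is negative by Proposition~\ref{prop:1d}.
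\end{proof}

\section{Estimates in thin convex domains}\label{s:estimates}

We use a normalization that is customary for thin convex domains (compare \cite{Jerison}). Rotate $\Omega$ so that its smallest width is attained in the $y$ direction, and dilate it so that its projection on the $x$-axis is $(0,1)$. Call the smallest width $\ep$. After a translation,
\[
\Omega=\{0<x<1,\ \ep f_-(x)<y<\ep f_+(x)\},\qquad 0\le f_-<f_+\le1,
\]
with $f_-$ convex and $f_+$ concave. The width of a planar convex set is at most three times its inradius, so $\ep\le3\sqrt2\,\cA(\Omega)$. The depth $h=f_+-f_-$ is concave. It satisfies $\sup h=1$, because $\Omega-\Omega$ contains the open disc of radius $\ep$ centered at $0$. With $\rho(x)=\min(x,1-x)$, concavity gives
\begin{equation}\label{eq:geom}
h\ge\rho,\qquad|f_\pm'|\le1/\rho,\qquad h(x')\le2h(x)\quad\text{if } x'\le x\le\tfrac12\text{ or }\tfrac12\le x\le x'.
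\end{equation}

We set $Y=y/\ep$ and $O=\{0<x<1,\ f_-<Y<f_+\}$. We also multiply $u$, and with it $\phi,K,S,T$, by the factors that correspond to replacing $u$ with $12u/\ep^2$. This leaves $S/(TK)$ unchanged. Then
\begin{equation}\label{eq:scaled}
-\ep^2u_{xx}-u_{YY}=12\ \text{ in }O,\qquad u\in H^1_0(O).
\end{equation}
Comparison with $6Y(1-Y)$ gives $0\le u\le3/2$, and so $T\le3\ep/2$.

We keep the notation $\nabla=(\partial_x,\ep^{-1}\partial_Y)$ and write $\|\psi\|=\av{|\psi|^2}^{1/2}$. The letter $C$ denotes absolute constants, and $\ep$ is small. By the Payne--Weinberger theorem \cite{PW}, the first positive Neumann eigenvalue of a convex planar domain is at least $\pi^2/\mathrm{diam}^2$. Hence
\begin{equation}\label{eq:poincare}
\|\psi-\av\psi\|\le C\|\nabla\psi\|\qquad\text{for all }\psi\in H^1 .
\end{equation}

\subsection{The flow near the side walls}

Let $W=6(Y-f_-)(f_+-Y)$ be the lubrication approximation of $u$. We define the depth average of $u$ and the \emph{flux deficit} by
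\[
U(x)=\frac1h\int_{f_-}^{f_+}u\,\dd Y,\qquad d(x)=\int_{f_-}^{f_+}(W-u)\,\dd Y=h(h^2-U).
\]

\begin{lem}[Concentration of the deficit]\label{lem:flow}
We have
\begin{equation}\label{eq:flowbound}
\iint_O(u-W)^2+\int_0^1|d|\le C\ep .
\end{equation}
Every sequence of domains with $\ep\to0$ has a subsequence along which, for some $d_0,d_1\ge0$,
\begin{equation}\label{eq:deficit}
\frac1\ep\int_0^1\zeta d\to d_0\zeta(0)+d_1\zeta(1)\quad\text{for all }\zeta\in C([0,1]),\qquad \int_0^1\rho|d|=o(\ep).
\end{equation}
If $d_0=0$, then $h(L\ep)\to0$ for every $L>0$. The same holds at the end $x=1$ if $d_1=0$.
\end{lem}

\begin{proof}
Put $e(x)=\int\big[(W-u)_Y^2+\ep^2u_x^2\big]\dd Y$. On almost every vertical chord, $\int W_Y^2=12\int W$ and $\int W_Yu_Y=12\int u$. Testing \eqref{eq:scaled} with $\zeta u$, where $\zeta=\zeta(x)$ is Lipschitz, we obtain
\begin{equation}\label{eq:energy}
12\int_0^1\zeta d=\int_0^1\zeta e+\ep^2\iint_O\zeta'uu_x .
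\end{equation}
Next, $12\iint u$ is the maximum of $\iint(24v-v_Y^2-\ep^2v_x^2)$ over $v\in H_0^1(O)$. Take $v=\zeta W$, where $\zeta=0$ for $\rho\le\ep$, $\zeta=1$ for $\rho\ge2\ep$, and $\zeta$ is affine in between. Since $|W_x|\le C/\rho$, we get $12\iint u\ge12\int h^3-C\ep$. By \eqref{eq:energy} with $\zeta=1$,
\begin{equation}\label{eq:e}
\int_0^1e=12\int_0^1d\le C\ep .
\end{equation}
The Poincar\'e inequality on vertical chords gives $\int(W-u)^2\dd Y\le e$. This proves the bound on $u-W$.

Let $\rho(x)\ge2\ep$, and let $\ell_\pm$ be supporting lines of $f_\pm$ at $x$. The function
\[
\frac{6(Y-\ell_-)(\ell_+-Y)}{1+\ep^2\ell_-'\ell_+'}
\]
solves the equation in \eqref{eq:scaled} and is nonnegative in $O$, so it lies above $u$. Hence $d\ge-2\ep^2/\rho^2$ where $\rho\ge2\ep$. Elsewhere $d\ge-3/2$. So the negative part of $d$ has integral at most $C\ep$, and \eqref{eq:flowbound} follows from \eqref{eq:e}.

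Now fix a Lipschitz function $\zeta\ge0$ with compact support in $(0,1)$. Testing \eqref{eq:scaled} with $\zeta W$ and using \eqref{eq:e} gives
\[
12\int_0^1\zeta d=\ep^2\iint_Ou_x(\zeta W)_x=O(\ep^{3/2}).
\]
Since $d\ge-O(\ep^2)$ on the support of $\zeta$, we obtain $\int\zeta|d|=o(\ep)$. Together with \eqref{eq:flowbound}, this proves \eqref{eq:deficit} along a subsequence. The last term in \eqref{eq:energy} is $O(\ep^{3/2})$ for fixed $\zeta$. Taking $\zeta=1-x$ we find $\ep^{-1}\int(1-x)e\to12d_0$. Thus $d_0\ge0$, and similarly $d_1\ge0$.

Suppose that $d_0=0$. Then $\int_0^{L\ep}e=o(\ep)$. Extend $u$ by zero. The Poincar\'e inequality on horizontal segments starting at $x=0$ gives $\int_0^{L\ep}\!\int u^2\le L^2\int_0^{L\ep}e$. Therefore
\[
\frac65\int_0^{L\ep}h^5=\int_0^{L\ep}\!\!\int_{f_-}^{f_+}W^2\le2(1+L^2)\int_0^{L\ep}e=o(\ep).
\]
As $h(x)\ge xh(L\ep)/(L\ep)$ on $(0,L\ep)$, we conclude that $h(L\ep)\to0$.
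\end{proof}

\subsection{Reduction of the cell problem}

Define $\gamma=\gamma(x)$ by $h\gamma'=-\int_0^xh\,(U-\av u)$ and $\av\gamma=0$. Set
\[
\tau=\frac{(f_+-Y)f_-'+(Y-f_-)f_+'}h,\qquad F=\gamma'\tau-\int_{f_-}^Y(u-U)\,\dd Y',\qquad\sigma=(\gamma',\ep F).
\]
By \eqref{eq:geom}, $|\gamma'|\le C\rho$ and $|\tau|\le1/\rho$. Hence $|F|\le C$.

\begin{lem}[An approximate flux]\label{lem:flux}
We have $S=2\av{\phi\,\sigma\cdot\nabla\phi}$ and $K\le\|\sigma\|^2$. For every $\psi\in H^1$,
\begin{equation}\label{eq:pyth}
\|\sigma-\nabla\phi\|^2+\|\nabla\phi-\nabla\psi\|^2=\|\sigma-\nabla\psi\|^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:rough}
S=2\av{\gamma\gamma'^2}+O(\ep).
\end{equation}
\end{lem}

\begin{proof}
Let $\psi$ be smooth up to the boundary. The derivative of its depth average is the depth average of $\psi_x+\tau\psi_Y$. Integrating by parts in $x$ gives $\av{(U-\av u)\psi}=\av{\gamma'(\psi_x+\tau\psi_Y)}$. Integrating by parts in $Y$ gives $\av{(u-U)\psi}=\av{(F-\gamma'\tau)\psi_Y}$. Hence
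\[
\av{\tilde u\,\psi}=\av{\sigma\cdot\nabla\psi}.
\]
Since $\sigma$ is bounded, this extends to all $\psi\in W^{1,1}$. The choice $\psi=\phi^2$ gives the formula for $S$. Comparing with \eqref{eq:cell}, we see that $\nabla\phi$ is the orthogonal projection of $\sigma$ on the space of gradients. This proves \eqref{eq:pyth} and the bound on $K$. Finally $\|\sigma-\nabla\gamma\|\le C\ep$, so \eqref{eq:rough} follows from \eqref{eq:pyth} and \eqref{eq:poincare}.
\end{proof}

We use the area coordinate \eqref{eq:area} again, and put $P(s(x))=U(x)/\Lambda$. As in the proof of Theorem~\ref{thm:limit},
\begin{equation}\label{eq:gammaP}
\gamma=H^2g_P(s),\qquad 2\av{\gamma\gamma'^2}=\Lambda H^4\,\Sigma[P],\qquad (P-V)\,\dd s=-\frac{d(x)}{\Lambda H}\,\dd x .
\end{equation}

\section{The aspect ratio rule: Proof of Theorem \ref{thm:main}}\label{s:rule}

Since $T\le3\ep/2$, assertion 1 follows by contradiction from the next claim: every sequence of normalized convex domains with $\ep\to0$ has a subsequence along which
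\begin{equation}\label{eq:goal}
\limsup\frac{S}{\ep K}<0 .
\end{equation}
We omit the index of the sequence and pass to subsequences freely. We may assume that \eqref{eq:deficit} holds, and that $h$ converges locally uniformly in $(0,1)$ to a concave function $h_*\ge\rho$.

\subsection{Sections with a non-constant limit depth}\label{ss:nonconstant}

Suppose that $h_*$ is not constant. By \eqref{eq:flowbound}, $\gamma'$ converges boundedly and pointwise to the function $\gamma_0'$ associated with $h_*$ in \eqref{eq:S0}. Then \eqref{eq:rough} and Theorem~\ref{thm:limit} give
\[
S\to2\av{\gamma_0\gamma_0'^2}_{h_*}=S_0[h_*]<0 .
\]
Since $K\le C$, this proves \eqref{eq:goal}.

\subsection{Nearly rectangular sections}

Suppose now that $h_*$ is constant. Concavity and $\sup h=1$ force $h_*\equiv1$. Then $H\to1$, $\Lambda\to1$, and $s(x)\to x$ uniformly. Locally uniformly in $(0,1)$ we have $f_-\to0$, $f_+\to1$ and $V\to1$. The relevant small parameter is
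\[
\delta=\ep+(\max V-1)\to0 .
\]
It may be of any size between $\ep$ and $o(1)$. We shall prove that
\begin{equation}\label{eq:goal2}
K\le C\delta^2,\qquad\limsup\frac S{\ep\delta^2}<0,
\end{equation}
which implies \eqref{eq:goal}.

\medskip\noindent{\bf Step 1: basic bounds.}
Since $V$ has mean $1$, we have $\int|V-1|\le2\delta$. Integrating by parts,
\begin{equation}\label{eq:Vbounds}
\int m^2\dd\mu=-\int_0^1(V-1)(m^2)''\le C\delta,\qquad\int_0^1m|V'|\le C\delta,\qquad\int_0^1|V'|\le4 .
\end{equation}
The set $\{V<1/2\}$ has measure at most $2\delta$. By concavity $V\ge1/2$ on $[2\delta,1-2\delta]$, and so $1/V\le C(1+\delta/m)$ on $(0,1)$. The function $P$ is bounded, and $\int|P-V|\le C\ep$ by \eqref{eq:flowbound} and \eqref{eq:gammaP}. Thus $|Q_V|\le C\min(\delta,m)$ and $|Q_P-Q_V|\le C\min(\ep,m)$. It follows that
\begin{equation}\label{eq:gbounds}
|g_V'|+|g_P'|\le C\delta,\qquad|G_V|+|G_P|\le C\delta m,\qquad|g_P'-g_V'|\le C\ep\Big(1+\frac\delta m\Big).
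\end{equation}
The Dirichlet Green function of $(0,1)$ is at most $\sqrt{m(s)m(t)}$. Since $G''=g'$, we also obtain
\begin{equation}\label{eq:Gdiff}
|G_P-G_V|\le C\ep\,(m+\delta\sqrt m).
\end{equation}
By \eqref{eq:gammaP}, $|\gamma|+|\sigma|\le C\delta$. In particular $K\le C\delta^2$. By \eqref{eq:gbounds}, we may assume that $g_P/\delta$ converges uniformly to a function $g_*$.

\medskip\noindent{\bf Step 2: reduction to one dimension.}
Let $F_0(Y)=-\int_0^Y\big(6t(1-t)-1\big)\dd t$. The function $\gamma'\tau$ is bounded and tends to $0$ pointwise. With \eqref{eq:flowbound}, this gives $\|F-F_0\|\to0$. Take $\psi=\gamma+\ep^2\int_0^YF_0$ in \eqref{eq:pyth}. Then $\nabla\psi=(\gamma',\ep F_0)$, so that
\begin{equation}\label{eq:fine}
\|\nabla\phi-\sigma\|=o(\ep),\qquad\|\phi-\gamma\|=o(\ep),
\end{equation}
where the second estimate uses \eqref{eq:poincare}. Consequently
\[
S=2\av{\gamma|\sigma|^2}+o(\ep\delta^2)=2\av{\gamma\gamma'^2}+2\ep^2\av{\gamma F^2}+o(\ep\delta^2).
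\]
The depth average of $F^2$ converges in $L^1(h\,\dd x)$ to the constant $\int_0^1F_0^2$. Since $\av\gamma=0$, we get $\av{\gamma F^2}=o(\delta)$. Recalling that $\ep\le\delta$, we conclude that
\begin{equation}\label{eq:SSigma}
S=\Lambda H^4\,\Sigma[P]+o(\ep\delta^2).
\end{equation}

\medskip\noindent{\bf Step 3: use of the identity.}
Let $\nu=(1-\theta\mathbf 1_{\{g_V<0\}})\mu$. Proposition~\ref{prop:1d} gives $E[V]\le\int G_V^2\dd\nu$, and this is trivially true if $V\equiv1$. From \eqref{eq:Vbounds}--\eqref{eq:Gdiff} and $\int m\,\dd\mu\le2$, we have
\[
|E[V]|\le C\delta^4,\qquad
|E[P]-E[V]|\le C\ep\delta^2\int_0^1(m+\delta)|V'|\le C\ep\delta^3,\qquad
\int(G_P-G_V)^2\dd\nu\le C\ep^2\delta .
\]
The triangle inequality in $L^2(\nu)$ now gives $\|G_P\|_{L^2(\nu)}\ge\sqrt{E[V]_+}-C\ep\sqrt\delta$. Hence
\begin{equation}\label{eq:absorb}
\int G_P^2\,\dd\nu\ge E[V]-C\ep\delta^{5/2}\ge E[P]-C\ep\delta^{5/2}.
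\end{equation}
Next, $(G_P^2)''=2g_P^2+O(\delta^2m)$. So \eqref{eq:deficit} and \eqref{eq:gammaP} show that
\[
\int_0^1(P-V)(G_P^2)''=-2\ep\delta^2\big(d_0\,g_*(0)^2+d_1\,g_*(1)^2+o(1)\big).
\]
Inserting this and \eqref{eq:absorb} into \eqref{eq:identity}, we obtain
\begin{equation}\label{eq:master}
\frac52\,\frac{\Sigma[P]}{\ep\delta^2}\le-\frac\theta{\ep\delta^2}\int_{\{g_V<0\}}G_P^2\,\dd\mu-2d_0\,g_*(0)^2-2d_1\,g_*(1)^2+o(1).
\end{equation}
The first three terms on the right are nonpositive. We must show that one of them stays away from zero.

\medskip\noindent{\bf Step 4: an end without deficit carries curvature.}
We claim that
\begin{equation}\label{eq:curv}
d_0=0\quad\Longrightarrow\quad\frac1\ep\int_{(0,\eta]}s^2\,\dd\mu\to+\infty\quad\text{for every }\eta\in(0,\tfrac12),
\end{equation}
and likewise at the other end. Indeed, let $d_0=0$, and let $x_1$ be the first point at which $h=1/2$. By Lemma~\ref{lem:flow} and \eqref{eq:geom}, $x_1/\ep\to\infty$. Also $x_1\to0$, and $s(x_1)\ge x_1/4$ by concavity. Eventually $V\le1/3$ on $(0,s(x_1))$, whereas the tangent line $\ell$ of $V$ at $\eta$ tends uniformly to $1$. As in \eqref{eq:tangent},
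\[
\int_{(0,\eta]}s^2\,\dd\mu=2\int_0^\eta(\ell-V)\ge s(x_1)\ge\frac{x_1}4 .
\]
This proves \eqref{eq:curv}.

\medskip\noindent{\bf Step 5: conclusion.}
We may assume that $\ep/\delta$ converges to some $\omega_*\in[0,1]$.

\smallskip\noindent\emph{(a) The case $\omega_*>0$.}
Here $\int m^2\dd\mu=O(\ep)$ by \eqref{eq:Vbounds}. So \eqref{eq:curv} gives $d_0>0$ and $d_1>0$. Since $g_P$ has mean zero and $V\to1$,
\[
g_P(0)+g_P(1)=\int_0^1(2s-1)g_P'=\int_0^1(2s-1)Q_P+o(\delta).
\]
We have $\int(2s-1)Q_V\le0$, because $Q_V/m$ is nonincreasing. By \eqref{eq:deficit}, $(Q_P-Q_V)/\ep$ converges boundedly to $d_0(1-s)-d_1s$ on $(0,1)$. Therefore
\[
g_*(0)+g_*(1)\le-\frac{\omega_*(d_0+d_1)}6<0 ,
\]
and the right-hand side of \eqref{eq:master} has a negative upper limit.

\smallskip\noindent\emph{(b) The case $\omega_*=0$.}
By \eqref{eq:gbounds} and dominated convergence, $g_V/\delta$ also tends uniformly to $g_*$. We first show that $g_*\not\equiv0$. Otherwise $Q_V/\delta=Vg_V'/\delta$ tends weakly to $0$, and so $(V-1)/\delta\to0$ in the sense of distributions. These functions are concave, so they tend to $0$ locally uniformly and their maxima tend to $0$. This contradicts $(\max V-1)/\delta\to1$.

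Each $g_V$ attains its minimum at an endpoint (Subsection~\ref{ss:1d}), and therefore so does $g_*$. As $g_*$ has mean zero, this minimum is negative. By symmetry we may assume $g_*(0)<0$. If $d_0>0$, the second term on the right of \eqref{eq:master} is a negative constant. If $d_0=0$, choose $\eta\in(0,1/2)$ such that $g_*\le g_*(0)/2$ on $[0,\eta]$. Eventually $g_V<0$ and $G_P^2\ge g_*(0)^2\delta^2s^2/16$ on $(0,\eta]$. By \eqref{eq:curv}, the first term on the right of \eqref{eq:master} tends to $-\infty$.

\smallskip
In both cases, \eqref{eq:SSigma} and \eqref{eq:master} give \eqref{eq:goal2}. This proves assertion 1 of Theorem~\ref{thm:main}.\qed

\begin{rem}\label{rem:rect}
For rectangles $\delta=\ep$, so $|S|\le C\ep^3$ by Step 2. Moreover \eqref{eq:fine} gives $\liminf K/\ep^2\ge\int_0^1F_0^2>0$, and $T/\ep\to1$. Hence $S/(TK)$ stays bounded as $\ep\to0$.
\end{rem}

\subsection{Nearly circular sections}

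We return to the normalization \eqref{eq:flow}. For the unit disc, with $\varrho$ the distance to the center,
\[
\tilde u=\frac{1-2\varrho^2}8,\qquad\phi=\frac{(1-\varrho^2)^2-\frac13}{64},\qquad S=\frac1{1474560}>0 .
\]
Consider a sequence of convex domains with circumradius $1$ and $\cA(\Omega)\to1$. Let $B\subset\Omega$ be an inscribed disc, so that $|\Omega\setminus B|\to0$. Denote by $v$ the function $\tilde u$ of $B$, extended by zero. Denote by $\psi$ the function $\phi$ of $B$, extended by its constant boundary value. Then $-\Delta\psi=v$ weakly in $\Omega$, with Neumann conditions.

By the maximum principle, $u$ lies between the Poiseuille profiles of $B$ and of the circumscribed disc. Hence $\tilde u$ is uniformly bounded and $\|\tilde u-v\|\to0$. The Payne--Weinberger inequality gives $\|\nabla(\phi-\psi)\|\to0$. Since $\av\psi\to0$, it also gives $\|\phi-\psi\|\to0$. Therefore $S(\Omega)\to1/1474560$. This proves assertion 2 and completes the proof of Theorem~\ref{thm:main}.\qed

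\section{Bowed channels and asymmetric speeds}\label{s:last}

\begin{proof}[Proof of Theorem \ref{thm:bowed}]
Fix $\kappa\in(0,1)$, and put $h=1-\kappa m$ and $f_\pm=(1\pm h)/2$. The rescaled domain $O$ does not depend on $\ep$, the functions $f_\pm'$ are bounded, and $h\ge3/4$. The proofs of \eqref{eq:e} and Lemma~\ref{lem:flux} use convexity only through \eqref{eq:geom} and \eqref{eq:poincare}. The bounds taken from \eqref{eq:geom} are immediate here. Inequality \eqref{eq:poincare} follows from the Poincar\'e inequality in the fixed domain $O$, because $|\nabla\psi|^2\ge\psi_x^2+\psi_Y^2$. As in Subsection~\ref{ss:nonconstant}, the rescaled coefficient $S$ therefore tends to $S_0[h]$ as $\ep\to0$.

As $\kappa\to0$, we have uniformly
\[
h^2-\av{h^2}_h=-\frac\kappa3(6m-1)+O(\kappa^2),\qquad\gamma_0=-\frac\kappa3\Big(\frac{m^2}2-\frac1{60}\Big)+O(\kappa^2).
\]
Since $\int_0^1(6m-1)\big(\frac{m^2}2-\frac1{60}\big)^2=-\frac1{69300}$, this gives
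\[
S_0[h]=\frac{\kappa^3}{27\cdot69300}+O(\kappa^4),
\]
which is positive for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:speeds}]
We compare $k(\beta)$ with $k(-\beta)$ on an interval that contains the relevant minimizer. Griette and Matano \cite{GM} obtain unequal speeds for a periodic reaction-diffusion system in the same way.

Suppose $S<0$, and put $j(\beta)=k(-\beta)$. By \eqref{eq:k}, there is $\beta_0>0$ such that $k<j$ on $(0,\beta_0]$. The function $\beta j'(\beta)-j(\beta)$ is nondecreasing on $[0,\infty)$ by convexity. It is positive for $\beta>0$, because $K>0$. Let $r_0$ be its value at $\beta_0$.

Let $\lambda$ be a minimizer for $c^*_-$ in \eqref{eq:speeds}, and put $\beta=\Pe\,\lambda$. Then $\lambda^2+\beta j'(\beta)-j(\beta)=f'(0)$. If $f'(0)<r_0$, this forces $\beta<\beta_0$, whatever the value of $\Pe$. Hence
\[
c^*_+\le\frac{f'(0)+\lambda^2+k(\beta)}\lambda<\frac{f'(0)+\lambda^2+j(\beta)}\lambda=c^*_- .
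\]
If $S>0$, we exchange the roles of the two directions. The corollary now follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
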